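# A short proof of energy quantization for the Moser–Trudinger heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm, Robert and Struwe proved that the flow $u_te^{u^2}=\Delta u+\lambda ue^{u^2}$ on a planar domain can lose Dirichlet energy, along suitable times, only in point masses that are multiples of $4\pi$. We give a short proof of their full theorem. The pointwise estimates, the neck analysis and the induction over clusters are replaced by one linear recursion for the areas of superlevel sets.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary (as is implicit in [LRS]), and let $E(u)=\frac12\int_\Omega(e^{u^2}-1)\,dx$. Let $u_0\in C^\infty(\overline\Omega)$ be nonnegative, zero on $\partial\Omega$, and not identically zero. Put $c_0=E(u_0)$ and $\Lambda_0=\int|\nabla u_0|^2$. Consider
$$u_te^{u^2}=\Delta u+\lambda(t)ue^{u^2},\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0, \tag{1}$$
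where $\lambda(t)$ is determined by one of the constraints
$$\text{(V)}\quad E(u(t))=c_0,\qquad\qquad \text{(D)}\quad \int_\Omega|\nabla u(t)|^2=\Lambda_0 .$$
A *smooth solution* is smooth up to $\partial\Omega$ for $t>0$, with $u_t,\nabla^2u,\lambda$ in every $L^q$, $q<\infty$, up to $t=0$. Smoothness at $\{0\}\times\partial\Omega$ would require compatibility conditions on $u_0$.

**Theorem 1** ([LRS, Theorem 1.1]). *Under (V), problem (1) has a unique smooth solution $u\ge0$ for all $t>0$. Under (D), it has a unique smooth solution $u\geq 0$ for small $t$, which continues for all $t>0$ provided $E(u(t))$ remains bounded.*

*In both cases there are $t_k\to\infty$ such that $u(t_k)\rightharpoonup u_\infty$ in $H^1_0(\Omega)$, where*
$$-\Delta u_\infty=\lambda_\infty u_\infty e^{u_\infty^2}\quad\text{for some }\lambda_\infty\ge0, \tag{2}$$
*and one of the following holds.*

1. *The convergence is strong, $\lambda_\infty>0$, $u_\infty>0$, and $u_\infty$ satisfies the constraint.*
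2. *There are points $x^{(1)},\dots,x^{(i_*)}\in\overline\Omega$ and positive integers $l_i$, with $4\pi\sum l_i\le\Lambda_0$, such that, as measures,*
$$|\nabla u(t_k)|^2dx\rightharpoonup|\nabla u_\infty|^2dx+\sum_i4\pi l_i\,\delta_{x^{(i)}} .$$

The difficulty lies in the following time-independent statement. Functions on $\Omega$ are always extended by zero.

**Theorem 2.** *Let $\lambda_k>0$ be bounded. Let $u_k\in C^2(\overline\Omega)$ be nonnegative, zero on $\partial\Omega$, and bounded in $H^1_0(\Omega)$. Suppose that*
$$-\Delta u_k=\lambda_ku_ke^{u_k^2}+g_k,\qquad \eta_k^2:=\lambda_k^{-1}\int_\Omega g_k^2e^{-u_k^2}\to0 .$$
*Then, along a subsequence, $\lambda_k\to\lambda_\infty$ and $u_k\rightharpoonup u_\infty$, a smooth solution of (2). Moreover there are $N\ge0$, points $\xi_k^i\to\xi_\infty^i\in\overline\Omega$ (not necessarily distinct) and radii $r_k^i\to0$ such that*
$$\lambda_ku_k^2e^{u_k^2}-\sum_{i=1}^N\frac{4(r_k^i)^2}{\big((r_k^i)^2+|x-\xi_k^i|^2\big)^2}\longrightarrow\lambda_\infty u_\infty^2e^{u_\infty^2}\quad\text{in }L^1(\mathbb R^2), \tag{3}$$
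$$|\nabla u_k|^2dx\rightharpoonup|\nabla u_\infty|^2dx+4\pi\sum_{i=1}^N\delta_{\xi^i_\infty}. \tag{4}$$

### Previous work

For exact solutions ($g_k=0$), Adimurthi and Struwe [AS] found the blow-up profile and treated low energies. Druet [D] proved quantization at all energies. Sharper results for exact solutions are due to Malchiodi and Martinazzi [MM] on the disc, and to Druet and Thizy [DT], who start from Druet's theorem. For general Palais–Smale sequences quantization fails [CT].

The simplest proof of Theorem 1 that I know is the original one, which follows Druet and Struwe [S]. The same scheme is used in [MS]. It has four parts:

- an exhaustion of peaks, giving a pointwise bound on $\lambda_ku_k^2e^{u_k^2}$;
- a pointwise gradient or oscillation estimate, proved by a second blow-up;
- an analysis of necks around each peak, with a third blow-up on punctured planes;
- an induction over nested clusters of peaks, with several cases at each scale.

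The recent preprints [HWZ, CLPZ] prove a priori energy bounds for exact solutions using integral estimates, in [CLPZ] on components of superlevel sets. They still pass through pointwise bounds and radial comparison.

### What is new

The contribution is the proof, which needs none of these four parts. We find bubbles in order of height, without tracking their relative positions.

Given some bubbles, let $T_k$ be the lowest height above which the remaining energy is at most a small fixed number. Lemma 5 shows that above $T_k$ this energy decays geometrically over the dyadic levels of $\lambda_ku_k^2e^{u_k^2}$. If $T_k$ is bounded, the remaining energy is therefore uniformly integrable and we are done. If $T_k\to\infty$, it yields one more bubble. A single blow-up argument, in $L^1_{\rm loc}$, covers isolated bubbles, towers and clusters alike.

Several ingredients are borrowed, and are proved here in the form needed. The rescaling is from [AS]. An $L^1$ bound on the Laplacian of $u^2$, in higher-order form, is used in [M]. Lemma 2 is a truncation argument of De Giorgi–Stampacchia type. Lemma 3 adapts the decay of circular means in [D, S, LRS]. Step 1 of Lemma 6 is the non-vanishing argument of Lieb and Lions.

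### Quoted results

Besides textbook analysis, and standard parabolic theory in Section 6, we use two facts. Both are also used in [LRS].

**Trudinger's inequality** [T]. If $u\in H^1_0(\Omega)$, then $e^{u^2}\in L^q(\Omega)$ for all $q<\infty$. The functional $E$ is continuous on $H_0^1(\Omega)$.

**Liouville's equation.** Let $V(y)=-2\log(1+|y|^2)$, so that $\int_{\mathbb R^2}4e^V=4\pi$. If $v\in L^1_{\rm loc}(\mathbb R^2)$, $e^v\in L^1(\mathbb R^2)$ and $-\Delta v=8e^v$ in distributions, then $v$ is smooth [BM], and by [CL]
$$v(y)=V\big((y-y_0)/\sigma\big)-2\log\sigma\quad\text{for some }y_0\in\mathbb R^2,\ \sigma>0. \tag{5}$$

## 2. Elementary estimates

Sections 2–5 prove Theorem 2. We usually omit the index $k$. Limits refer to $k\to\infty$, constants $c,C>0$ are independent of $k$, and $t$ denotes a height. Put
$$H(t)=\lambda t^2e^{t^2},\qquad \ell(t)=2H(t)^{-1/2},\qquad f=\lambda ue^{u^2},\qquad h=uf=H(u).$$
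Thus $h$ is the energy density, and $\ell(t)$ is the natural length scale at height $t$.

Testing the equation with $u$ gives $\int h\le\int|\nabla u|^2+\eta(\int h)^{1/2}$. Hence $\int h\le\Lambda$ for a constant $\Lambda\ge1$. Since $\lambda\max(u,t)^2e^{u^2}\le h+H(t)$, Cauchy–Schwarz gives
$$\int_S\max(u,t)\,|g|\le\eta\,\big(\Lambda+H(t)|S|\big)^{1/2}\qquad(t\ge0,\ S\subset\Omega). \tag{6}$$
In particular, $\int u|g|\to0$ and $\int_\Omega u|\Delta u|\le C$.

Let $\mu(x,\rho)$ be the mean of $u$ over the disc $B_\rho(x)$.

**Lemma 1.** *For every disc $B=B_\rho(x)\subset\mathbb R^2$, with $\mu=\mu(x,\rho)$:*

(a) *$\int_B|\nabla(u^2)|\le C\rho$ and $\int_B|u^2-\mu^2|\le C\rho^2$;*

(b) *for some $\rho'\in[\rho/2,\rho]$ we have $u^2\le\mu^2+C$ on $\partial B_{\rho'}(x)$;*

(c) *if $B\not\subset\Omega$, then $\mu\le C$.*

*Proof.* (a) Both $u^2$ and its gradient vanish on $\partial\Omega$. So, in distributions on the whole plane,
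$$\tfrac12\Delta(u^2)=|\nabla u|^2-h-ug. \tag{7}$$
The right side is bounded in $L^1$. As $u^2$ has compact support, $|\nabla(u^2)|\le\frac1{2\pi|\cdot|}*|\Delta(u^2)|$. The first bound follows because $\int_B|z-y|^{-1}dz\le2\pi\rho$ for all $y$.

Let $m$ be the mean of $u^2$ on $B$. Poincaré's inequality gives $\int_B|u^2-m|\le C\rho^2$. We may replace $m$ by $\mu^2$, since
$$0\le|B|(m-\mu^2)=\int_B(u-\mu)^2\le\int_B(u-\sqrt m)^2\le\int_B|u^2-m|.$$

(b) On the circle $\Gamma=\partial B_{\rho'}(x)$,
$$\max_\Gamma|u^2-\mu^2|\le\int_\Gamma\Big(|\nabla(u^2)|+\frac{|u^2-\mu^2|}{2\pi\rho'}\Big).$$
Average over $\rho'\in[\rho/2,\rho]$ and use (a).

(c) Since $\Omega$ is smooth and bounded, $|B_\rho(y)\setminus\Omega|\ge c\rho^2$ for all $y\notin\Omega$ and $\rho>0$. So $u$ vanishes on a fixed fraction of $B_{2\rho}(x)$, and (a) gives $\mu(x,2\rho)\le C$. Finally, $\mu\le4\mu(x,2\rho)$. ∎

**Lemma 2.** *Let $t\ge1$ and $H(t')=2H(t)$. If $U$ is a union of components of $\{u>t\}$, then*
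$$|U\cap\{u>t'\}|\le9\,|U|\;t\int_U|\Delta u|.$$

*Proof.* Put $d=t'-t$. We have $t'\le\sqrt2\,t$, and $(\log H)'\le4t'$ on $[t,t']$. So $\log 2\le4\sqrt2\,td$, and $1/d\le9t$.

The function $\phi=\min(u-t,d)\mathbf 1_U$ is Lipschitz with compact support in $\Omega$, and $\int|\nabla\phi|^2=-\int\phi\Delta u\le d\int_U|\Delta u|$. By the Sobolev inequality $\|\phi\|_2\le\|\nabla\phi\|_1$,
$$d^2\,|U\cap\{u>t'\}|\le\|\nabla\phi\|_1^2\le|U|\int|\nabla\phi|^2\le|U|\,d\int_U|\Delta u|.\qquad∎$$

## 3. Bubbles

A **bubble** is a sequence of points $\xi\in\Omega$ and heights $\gamma\to\infty$ such that $r:=\ell(\gamma)\to0$ and
$$u(\xi+ry)^2-\gamma^2\to V(y)\quad\text{in }L^1_{\rm loc}(\mathbb R^2)\text{ and a.e.}$$
Its **model density** and its **core** are
$$\beta(x)=\frac{H(\gamma)}{(1+|x-\xi|^2/r^2)^2},\qquad Z=\{u\ge\gamma/2,\ h\le2\beta\}.$$

At the point $\xi+ry$ we have, for a.e. $y$,
$$u/\gamma\to1,\qquad r^2h\to4e^V=r^2\beta,\qquad r^2\gamma f\to4e^V.$$
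So this point eventually lies in $Z$. Dominated convergence gives
$$\|h\mathbf 1_Z-\beta\|_{L^1(\mathbb R^2)}\to0,\qquad|B_{Rr}(\xi)\setminus Z|=o(r^2)\quad\text{for each }R. \tag{8}$$

The mass $4\pi$ of a bubble forces the means of $u$ around it to decrease quickly. What matters in the next lemma is that $p>2$.

**Lemma 3.** *Fix a bubble and $\delta\in(0,1)$, and put $p=2+\delta$. There is $L\ge2$ such that, for large $k$,*
$$\mu(\xi,\rho)^2\le\max\Big\{\delta^2\gamma^2,\ \gamma^2-p\log\frac{\rho}{Lr}\Big\}\qquad\text{whenever }Lr\le\rho\le\ell(\delta\gamma).$$

*Proof.* Let $b=p/(1+\delta)<2$. Choose $L$ with $\int_{B_L}(1-|y|^2/L^2)\,4e^V>2\pi b$. Translate so that $\xi=0$, and write $\mu(\rho)=\mu(0,\rho)$. We may assume $\mu(\rho)>\delta\gamma$. Then $B_\rho\subset\Omega$ by Lemma 1(c).

For $Lr\le s\le\rho$, integration by parts gives
$$-2\pi s\mu'(s)=\int_{B_s}\Big(1-\frac{|x|^2}{s^2}\Big)(-\Delta u)\ \ge\int_{B_{Lr}}\Big(1-\frac{|x|^2}{L^2r^2}\Big)f-\int_{B_\rho}|g|.$$
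By (6) with $t=\delta\gamma$, we have $\gamma\int_{B_\rho}|g|\le\delta^{-1}\eta(\Lambda+4\pi)^{1/2}\to0$. Fatou's lemma and the choice of $L$ now give $-\gamma s\mu'(s)\ge b$ for large $k$, uniformly in $s$ and $\rho$.

Also $\mu(Lr)\le\gamma$ for large $k$, since the mean of $u^2-\gamma^2$ on $B_{Lr}$ has a negative limit. Integrating in $s$,
$$\gamma\big(\gamma-\mu(\rho)\big)\ge b\log\frac\rho{Lr}.$$
Multiply by $1+\mu(\rho)/\gamma\ge1+\delta$. ∎

Call the bubble **active at height $t$** if $t\ge2\delta\gamma$ and $q(t):=2H(\gamma)/H(t)\ge1$. An active bubble can be cut out of $\{u>t\}$ by a small disc.

**Lemma 4.** *There is $K$ such that, for large $k$ and every height $t$ at which the bubble is active, some disc $D(t)$ centred at $\xi$, of radius at most $Krq(t)^{1/p}$, satisfies*
$$u<t\ \text{ on }\partial D(t),\qquad Z\cap\{u>t\}\subset D(t).$$

*Proof.* Write $q=q(t)$ and $\rho=Krq^{1/p}$, with $K\ge L$ to be fixed. We have $q\le2(\ell(\delta\gamma)/r)^2$, $\ell(\delta\gamma)/r\to\infty$ and $p>2$. So $\rho\le\ell(\delta\gamma)$ for large $k$, uniformly in $t$.

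Also $\gamma^2-\log q\le t^2$. Lemmas 3 and 1(b) therefore give a disc $D(t)$, of radius in $[\rho/2,\rho]$, on whose boundary
$$u^2\le\max\{t^2/4,\ t^2-p\log(K/L)\}+C.$$
This is less than $t^2$ if $K$, and then $k$, is large.

On $Z\cap\{u>t\}$ we have $H(t)<2\beta$, so $|x-\xi|<rq^{1/4}\le\rho/2$. ∎

## 4. Geometric decay outside the cores

Fix $\varepsilon=1/100$. Consider finitely many bubbles, possibly none, with data $\xi_i,\gamma_i,r_i,\beta_i,Z_i$. From now on $Z=\bigcup_iZ_i$.

**Lemma 5.** *Suppose that the heights $T=T_k\ge1$ satisfy*
$$\int_{\{u>T\}\setminus Z}h\le\varepsilon. \tag{9}$$
*Then for every integer $J\ge0$,*
$$\limsup_{k\to\infty}\int_{\{h>2^JH(T)\}\setminus Z}h\le2^{2-J}\varepsilon .$$

*Proof.* For $j\geq0$ define $t_j$ by $H(t_j)=s_j:=2^jH(T)$. Apply Lemma 4 to each bubble with $\delta=\varepsilon/(4\Lambda)$, and put
$$A_j=\{u>t_j\}\setminus Z,\qquad U_j=\{u>t_j\}\setminus\bigcup_{i\text{ active at }t_j}D_i(t_j).$$
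By Lemma 4, $U_j$ is a union of components of $\{u>t_j\}$, and it misses the cores of the active bubbles. If $H(t_j)>2H(\gamma_i)$, then $Z_i\cap\{u>t_j\}$ is empty. Hence
$$U_j\setminus A_j\subset\bigcup_{i:\ t_j<2\delta\gamma_i}Z_i,\qquad A_j\setminus U_j\subset\bigcup_{i\text{ active at }t_j}\big(D_i(t_j)\setminus Z_i\big). \tag{10}$$

*The two sets differ little.* We claim that
$$\sum_js_j\,|A_j\triangle U_j|\to0. \tag{11}$$
Fix $i$. The levels with $t_j<2\delta\gamma_i$ contribute at most
$$2H(2\delta\gamma_i)|Z_i|\le2\Lambda\,\frac{H(2\delta\gamma_i)}{H(\gamma_i/2)}\to0.$$
At the active levels, $s_j=8/(q_jr_i^2)$, where the numbers $q_j=2H(\gamma_i)/s_j\ge1$ form a geometric progression of ratio $1/2$. Fix $M>1$.

- Since $s_j|D_i(t_j)|\le Cq_j^{2/p-1}$ and $p>2$, the levels with $q_j>M$ contribute at most $CM^{2/p-1}$.
- The other active levels contribute at most $16r_i^{-2}|B_{KMr_i}(\xi_i)\setminus Z_i|$, which tends to $0$ by (8).

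Letting $k\to\infty$ and then $M\to\infty$ proves (11).

*The recursion.* On $U_j$ we have $t_j|\Delta u|\le(t_j/u)h+u|g|$. On $U_j\setminus A_j$ we have $t_j/u\le4\delta$, by (10). So (9) gives, for large $k$ and all $j$,
$$t_j\int_{U_j}|\Delta u|\le\varepsilon+4\delta\Lambda+\int u|g|\le\frac1{36}.$$
By Lemma 2, $|U_j\cap\{u>t_{j+1}\}|\le\frac14|U_j|$. Hence $|A_{j+1}|\le\frac14|A_j|+|A_j\triangle U_j|$. For $a_j=s_j|A_j|$ this reads
$$a_{j+1}\le\tfrac12a_j+2s_j|A_j\triangle U_j|,\qquad a_0\le\varepsilon .$$
By (11), $\sum_{j\ge J}a_j\le2^{1-J}\varepsilon+o(1)$. Finally, $h\le2s_j$ on $A_j\setminus A_{j+1}$, so $\int_{A_J}h\le2\sum_{j\ge J}a_j$. ∎

## 5. Proof of Theorem 2

Call a family of $N$ bubbles **independent** if $\int_{Z_i\cap Z_l}h\to0$ for $i\ne l$. For such a family, (8) gives
$$\Big\|h\mathbf 1_Z-\sum_i\beta_i\Big\|_{L^1(\mathbb R^2)}\to0,\qquad\text{and hence}\qquad4\pi N\le\Lambda. \tag{12}$$

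**Lemma 6.** *Given an independent family, let $T=T_k$ be the least number $\ge1$ satisfying (9). If $T\to\infty$, then along a subsequence the family extends to an independent family with one more bubble.*

*Proof.* Put $r=\ell(T)$ and $S=\{u\ge T\}\setminus Z$. By minimality, $\int_Sh\ge\varepsilon$ for large $k$. Lemma 5 with $J=3$ then gives $8H(T)|S|\ge\varepsilon/2-o(1)$. So $|S|\ge cr^2$.

*Step 1: choice of a centre.* Let $\phi=\min\{1,(1+T(u-T))_+\}$. It equals $1$ on $S$. On its support $u\ge T-1/T$, so $h\ge cH(T)$ there. Hence
$$\int\phi^2\le Cr^2,\qquad\int|\nabla\phi|^2=-T\int\phi\Delta u\le C.$$
Tile the plane by squares $Q$ of side $r$, and put $\theta_Q=|S\cap Q|/r^2$. The embedding $H^1\subset L^4$ on a square gives
$$\theta_Q^{1/2}\le C\int_Q\big(|\nabla\phi|^2+r^{-2}\phi^2\big).$$
Thus $\sum\theta_Q^{1/2}\le C$, while $\sum\theta_Q\ge c$. So $\max\theta_Q$ is bounded below, and there are points $z=z_k$ with
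$$|S\cap B_r(z)|\ge cr^2. \tag{13}$$

*Step 2: compactness.* Let $v_k(y)=u(z+ry)^2-T^2$. Fix $R\ge\Lambda$ and put $\kappa_k=\mu(z,Rr)^2-T^2$. By Lemma 1(a), $v_k-\kappa_k$ is bounded in $W^{1,1}(B_R)$.

The set $\{v_k\ge0\}\cap B_R$ has measure at least $c$ by (13), and at most $\Lambda/4$ because $\int h\le\Lambda$. So both it and its complement in $B_R$ have measure bounded below. On one of them $|v_k-\kappa_k|\ge|\kappa_k|$. Hence $\kappa_k$ is bounded.

Along a subsequence, therefore, $v_k\to v$ in $L^1_{\rm loc}(\mathbb R^2)$ and a.e. Since $\mu(z,Rr)\to\infty$, Lemma 1(c) gives $B_{Rr}(z)\subset\Omega$ for each $R$ and large $k$. In particular $r\to0$. At the point $z+ry$ we have, for a.e. $y$,
$$u/T\to1,\qquad r^2h\to4e^v,\qquad r^2Tf\to4e^v. \tag{14}$$
By Fatou's lemma, $e^v\in L^1(\mathbb R^2)$.

*Step 3: the old bubbles do not contribute.* We claim that, for each $R$,
$$\int_{Z\cap B_{Rr}(z)}\min(u,T)\,f\to0. \tag{15}$$
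Otherwise, along a subsequence, the integral over some $Z_i\cap B_{Rr}(z)$ is bounded below. On $Z_i$ the integrand is at most
$$2\beta_i\le\frac8{r_i^2+|x-\xi_i|^2},\qquad\text{and also at most}\qquad\frac{2T}{\gamma_i}\,h.$$
The first bound forces $r_i+|\xi_i-z|\le Cr$. The second forces $T\ge2\delta\gamma_i$ for some fixed $\delta\in(0,1)$.

If $r_i\ge cr$ along a further subsequence, then (8) gives $|B_r(z)\setminus Z_i|=o(r^2)$, contradicting (13). So $r/r_i\to\infty$. In particular $\gamma_i>T$, and
$$\gamma_i^2-T^2\le\log\frac{H(\gamma_i)}{H(T)}=2\log\frac r{r_i}.$$
Apply Lemma 3 with this $\delta$ and with $\rho=r\le\ell(\delta\gamma_i)$. It gives
$$\mu(\xi_i,r)^2-T^2\le\max\Big\{-\tfrac34T^2,\ C-\delta\log\frac r{r_i}\Big\}\to-\infty.$$
But on $B_r(\xi_i)$ both $|u^2-\mu(\xi_i,r)^2|$ and $|u^2-T^2|$ have bounded mean, by Lemma 1(a) and Step 2. This contradiction proves (15).

*Step 4: the limit equation.* Put
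$$w_k(y)=T\big(u(z+ry)-T\big)=\frac{v_k(y)}{1+u(z+ry)/T}.$$
Then $|w_k|\le|v_k|$, and $w_k\to v/2$ in $L^1_{\rm loc}$. On $B_R$,
$$-\Delta w_k=r^2T(f+g)(z+r\,\cdot).$$
The term with $g$ tends to $0$ in $L^1(B_R)$, by (6) with $t=T$.

The term with $f$ is at most $2^{J+2}$ where $h\le2^JH(T)$. Its integral over the rest of $B_R$ is at most $2^{2-J}\varepsilon+o(1)$: use Lemma 5 outside $Z$, and (15) on $Z$. As $J$ is arbitrary, this term is uniformly integrable. By (14) it converges to $4e^v$ in $L^1(B_R)$. Hence $-\Delta v=8e^v$ on $\mathbb R^2$, and $v$ has the form (5).

Set $\xi=z+ry_0$, and define $\gamma$ by $\ell(\gamma)=\sigma r$. Then $H(\gamma)=H(T)/\sigma^2$, so $\gamma^2-T^2\to-2\log\sigma$. Thus $(\xi,\gamma)$ is a bubble. Let $\beta'$ be its model density and $Z'$ its core.

By (14), the rescaled integrand in (15) converges a.e. to $4e^v>0$. So (15) implies $|Z\cap B_{Rr}(z)|=o(r^2)$ for every $R$. Consequently $\int_{Z\cap Z'}h\le2\int_Z\beta'\to0$, and the enlarged family is independent. ∎

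**Proof of Theorem 2.** Pass to a subsequence with $\lambda_k\to\lambda_\infty$ and $u_k\to u_\infty$ weakly in $H^1_0$, in $L^2$, and a.e. The functions $f$ are uniformly integrable, since $\int_{\{u>t\}}f\le\Lambda/t$. Also $g\to0$ in $L^1$, by (6) with $t=1$. So $u_\infty$ solves (2). It is smooth on $\overline\Omega$ by Trudinger's inequality and elliptic regularity.

Start with the empty family, and apply Lemma 6 as long as $T_k$ is unbounded, passing to subsequences. By (12) this stops after at most $\Lambda/4\pi$ steps. We obtain an independent family for which $T_k$, and hence $H(T_k)$, is bounded.

Lemma 5 now says that $h\mathbf 1_{\Omega\setminus Z}$ is uniformly integrable. Since $|Z|\le\sum_i4\gamma_i^{-2}\int u^2\to0$, it converges to $\lambda_\infty u_\infty^2e^{u_\infty^2}$ in measure, and therefore in $L^1$. With (12), this proves (3).

Along a subsequence the centres converge, and $\beta_i\,dx\rightharpoonup4\pi\delta_{\xi_\infty^i}$. Pass to the limit in (7), using $u_k^2\to u_\infty^2$ and $u_kg_k\to0$ in $L^1$. Comparing with the identity (7) for $u_\infty$ gives (4). ∎

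## 6. Proof of Theorem 1

In this section $t$ is time.

**Local existence and uniqueness.** For nonzero $v\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, let $a(v)>0$ be the unique number for which $a(v)v$ satisfies the constraint. It depends smoothly on $v$, by the implicit function theorem. Substitute $v=e^{-\int_0^t\lambda}u$, with inverse $u=a(v)v$ and $\lambda=\frac d{dt}\log a(v)$. The constrained problem becomes
$$v_t=e^{-a(v)^2v^2}\Delta v,\qquad v|_{\partial\Omega}=0,\qquad v(0)=u_0. \tag{16}$$

We use the local existence theorem of Clément and Li; see [KPW]. Let $X_1\subset X_0$ be densely embedded Banach spaces, and let $X=(X_0,X_1)_{1-1/q,q}$. Suppose $A$ is locally Lipschitz from an open subset of $X$ to $\mathcal L(X_1,X_0)$, and each $A(v)$ has maximal $L^q$-regularity. Then $v'+A(v)v=0$ has, for each initial value in that subset, a unique local solution in $W^{1,q}(X_0)\cap L^q(X_1)\subset C(X)$.

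This applies to (16) on $X\setminus\{0\}$, with $X_0=L^q$, $X_1=W^{2,q}\cap W_0^{1,q}$ and any $q>4$, since then $X\subset C^1(\overline\Omega)$. The coefficient in (16) involves at most first derivatives of $v$, so Schauder estimates give smoothness for $t>0$. The maximum principle gives $0\le v\le\max u_0$.

**Energy identities.** Put $I=\int u_t^2e^{u^2}$ and $P=\int u^2e^{u^2}$. Testing (1) with $u$ and with $u_t$ gives
$$\frac{dE}{dt}=\int uu_te^{u^2}=\lambda P-\int|\nabla u|^2,\qquad I+\frac12\frac d{dt}\int|\nabla u|^2=\lambda\frac{dE}{dt}. \tag{17}$$
Under (V), $\lambda P=\int|\nabla u|^2$. Under (D), the relation $\int u_t\Delta u=0$ gives $\lambda\Lambda_0=\int e^{-u^2}|\Delta u|^2$.

In both cases $\lambda>0$, so (17) gives $\int|\nabla u|^2\le\Lambda_0$ and $E\ge c_0$. Since $se^s\ge e^s-1$, we have $P\ge2E\ge2c_0$. Therefore
$$2c_0\log a(v(t))=2c_0\int_0^t\lambda\le\Lambda_0t+E(u(t))-c_0. \tag{18}$$

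**Global existence.** Suppose $E$ is bounded and the maximal existence time $\tau$ is finite. By (18), the increasing function $a(v(t))$ has a finite limit at $\tau$. So the coefficient in (16) lies between two positive constants.

The Krylov–Safonov estimate makes $v$ uniformly Hölder continuous up to time $\tau$. The coefficient is then uniformly continuous, and the linear $L^q$ estimate gives $v_t,\nabla^2v\in L^q((0,\tau)\times\Omega)$. For both estimates see [L, Chapter VII].

Thus $v(t)$ converges in $X$ as $t\to\tau$. The limit is nonzero, because $a$ is bounded and $av$ satisfies the constraint. The solution therefore continues past $\tau$, a contradiction.

**Choice of times.** We claim that $\liminf_{t\to\infty}I/\lambda=0$. Under (D), this follows from $I/\lambda=dE/dt$ and the bound on $E$.

Under (V), (17) gives $\int_0^\infty I<\infty$. If the claim failed, then $\int_0^\infty\lambda<\infty$, so $u=av$ would be bounded. Poincaré's inequality would then give $\lambda=P^{-1}\int|\nabla u|^2\ge c>0$, contradicting $\int_0^\infty\lambda<\infty$.

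Choose $t_k\to\infty$ with $\eta_k^2=I(t_k)/\lambda(t_k)\to0$. At these times, (17) gives $\lambda P\le\Lambda_0+\eta_k(\lambda P)^{1/2}$. Since $P\ge2c_0$, the numbers $\lambda_k=\lambda(t_k)$ are bounded.

**Conclusion.** Theorem 2 applies to $u_k=u(t_k)$, with $g_k=-u_t(t_k)e^{u_k^2}$.

If $N=0$, then (4) gives $\|\nabla u_k\|_2\to\|\nabla u_\infty\|_2$, so the convergence is strong. The constraint passes to the limit, and hence $u_\infty\not\equiv0$. Then (2) forces $\lambda_\infty>0$, and $u_\infty>0$ by the strong maximum principle. This is alternative 1.

If $N\ge1$, group the equal points in (4). Comparing total masses gives $4\pi N\le\Lambda_0$. This is alternative 2. ∎

## References

[AS] Adimurthi, M. Struwe, *Global compactness properties of semilinear elliptic equations with critical exponential growth*, J. Funct. Anal. 175 (2000), 125–167.

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.

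[CL] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.

[CLPZ] H.-G. Chen, P. Luo, S. Peng, F. Zhong, *Uniform parameter bounds for weighted exponential equations on simply connected domains*, arXiv:2610.37177.

[CT] D. Costa, C. Tintarev, *Concentration profiles for the Trudinger–Moser functional are shaped like toy pyramids*, J. Funct. Anal. 266 (2014), 676–692.

[D] O. Druet, *Multibumps analysis in dimension 2: quantification of blow-up levels*, Duke Math. J. 132 (2006), 217–269.

[DT] O. Druet, P.-D. Thizy, *Multi-bump analysis for Trudinger–Moser nonlinearities. I*, J. Eur. Math. Soc. 22 (2020); arXiv:1710.08811.

[HWZ] H. Hu, Q. Wu, W. Zou, *A priori Dirichlet energy bounds for positive Trudinger–Moser critical points on simply connected planar domains*, arXiv:2610.10086.

[KPW] M. Köhne, J. Prüss, M. Wilke, *On quasilinear parabolic evolution equations in weighted $L_p$-spaces*, J. Evol. Equ. 10 (2010); arXiv:0909.1480.

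[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LRS] T. Lamm, F. Robert, M. Struwe, *The heat flow with a critical exponential nonlinearity*, J. Funct. Anal. 257 (2009), 2951–2998.

[M] L. Martinazzi, *A threshold phenomenon for embeddings of $H^m_0$ into Orlicz spaces*, Calc. Var. Partial Differential Equations 36 (2009), 493–506.

[MM] A. Malchiodi, L. Martinazzi, *Critical points of the Moser–Trudinger functional on a disk*, J. Eur. Math. Soc. 16 (2014), 893–908.

[MS] L. Martinazzi, M. Struwe, *Quantization for an elliptic equation of order $2m$ with critical exponential non-linearity*, Math. Z. 270 (2012); arXiv:1003.1329.

[S] M. Struwe, *Quantization for a fourth order equation with critical exponential growth*, Math. Z. 256 (2007), 397–424.

[T] N. Trudinger, *On imbeddings into Orlicz spaces and some applications*, J. Math. Mech. 17 (1967), 473–483.
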